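\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\cc}{\mathbb{C}}
\newcommand{\Ac}{\mathcal{A}}
\newcommand{\Bc}{\mathcal{B}}
\newcommand{\Dc}{\mathcal{D}}
\newcommand{\Ec}{\mathcal{E}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\Mc}{\mathcal{M}}
\newcommand{\Rc}{\mathcal{R}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\Tc}{\mathcal{T}}
\newcommand{\Act}{\widetilde{\mathcal{A}}}
\newcommand{\Bct}{\widetilde{\mathcal{B}}}
\newcommand{\Tct}{\widetilde{\mathcal{T}}}
\newcommand{\Om}{\Omega}
\newcommand{\om}{\omega}
\newcommand{\Ome}{\Omega_{\epsilon}}
\newcommand{\Omd}{\Omega_{\delta}}
\newcommand{\Bbe}{\overline{B}_{\epsilon}}
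\newcommand{\hot}{\hat{\otimes}}
\newcommand{\nat}{\natural}
\newcommand{\bi}{\mathbf{i}}
\newcommand{\mop}{m^{\mathrm{op}}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\ch}{\mathrm{ch}}
\newcommand{\pf}{\noindent{\it Proof:} }
\newcommand{\epf}{\hfill\rule{1ex}{1ex}\medskip}

\begin{document}

\begin{center}
{\Large THE BIVARIANT CHERN CHARACTER\\[2mm]
WITHOUT STRONG $\theta$-SUMMABILITY}
\vskip 5mm
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Perrot attached a bivariant entire cyclic cohomology class to every strongly
$\theta$-summable family of spectral triples over a complete bornological
algebra. Strong summability is a hypothesis on a lift of the family to analytic
tensor algebras. We remove it: it suffices that the heat kernel of the
superconnection of the family itself be trace-class at a single time. The
character has a closed formula, because the superconnection cochain turns out
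to be a cycle for the equivariant differential of Ginzburg and Schedler. We also
show that this summability threshold is exact, already over a commutative
nuclear Fr\'echet algebra.
\end{abstract}

\noindent{\bf Keywords:} Bivariant entire cyclic cohomology, superconnections,
bornological algebras.

\section{Introduction}

A $\theta$-summable spectral triple over $\Ac$ has a Chern character in entire
cyclic cohomology \cite{C}, represented by the JLO cocycle \cite{JLO}. Perrot
\cite{P} extended it to families $(\Ec,\rho,D)$ parametrized by a second algebra
$\Bc$, where $\Ac$ and $\Bc$ are arbitrary complete bornological algebras. His
tool is a superconnection $\Dc=\delta-d+\rho+D$ acting on Quillen's algebra
cochains \cite{Q}. The family is \emph{weakly $\theta$-summable} if
$e^{-t\Dc^2}$ exists and is trace-class for all $t>0$. One can then form the map
\begin{equation}\label{psi0}
\psi=\int_0^1 \tau\big(e^{-(1-s)\Dc^2}\,\partial\rho\;e^{-s\Dc^2}\big)\nat\,ds
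\end{equation}
from entire chains over $\Ac$ to differential forms over $\Bc$. Perrot shows that
$\psi$ becomes a chain map in two quotients of its target, the $X$-complex and
the de Rham--Karoubi complex. Neither computes the entire cyclic homology of
$\Bc$. He therefore lifts the family to the analytic tensor algebras $\Tc\Ac$,
$\Tc\Bc$, and calls it \emph{strongly $\theta$-summable} if the lifted
representation is bounded and the lifted family is weakly $\theta$-summable. His
main theorem \cite[Thm.~7.3]{P} gives an additive, functorial and homotopy
invariant character in $HE_*(\Ac,\Bc)$ for such families.

The same lifting procedure underlies his later work on finitely summable modules
\cite{P2} and on group actions \cite{P3}. The superconnection characters of Lott
\cite{L}, Wu \cite{W} and Rodsphon \cite{R} take values in forms modulo
commutators, and that of Benameur and Carey \cite{BC} in forms on a manifold.
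Nest and Tsygan \cite{NT} have a periodic bivariant JLO cochain for an odd element
of the algebra itself. There are also characters which use no heat kernel. For
$C^*$-algebras, Meyer \cite{M} treats $K$-homology and Puschnigg \cite{Pu} treats
Kasparov theory, the latter in local cyclic cohomology. Datta and Mukherjee
\cite{DM} start from a bivariant $K$-theory of nuclear bornological algebras.

We keep the generality of \cite{P}. Call a family \emph{summable} if
$e^{-t\Dc^2}$ exists and is trace-class for \emph{at least one} $t$
(definition \ref{dheat}).

\begin{theorem}\label{tA}
Let $\Ac$ and $\Bc$ be complete bornological algebras. There is a Chern character
on the summable families,
$$
\ch:\Psi_*^{\mathrm{sum}}(\Ac,\Bct)\to HE_*(\Ac,\Bc)\ ,\qquad *=0,1\ .
$$
It is additive, functorial in both variables, and invariant under differentiable
homotopies and under rescaling of $D$. Every strongly $\theta$-summable family is
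summable, and on these families $\ch$ is Perrot's character. For a weakly
$\theta$-summable family, $\ch$ is the class of $\Phi\psi$, where
\begin{equation}\label{Phi}
\Phi=\prod_{k=1}^n(1+\kappa+\ldots+\kappa^{k-1})\quad\mbox{on }\Om^n\Bc
\end{equation}
and $\kappa$ is the Karoubi operator.
\end{theorem}

Weakly $\theta$-summable families need not be strongly $\theta$-summable
(proposition \ref{pstrict}), so the domain is really larger. In view of
\cite{M,Pu} one might hope to drop summability altogether. For bornological
algebras this is impossible. Given a selfadjoint operator $D$ with compact
resolvent, we describe in section \ref{sconst} a class $\Psi_D$ of families with
constant Dirac operator $D$, all of which have a heat kernel.

\begin{theorem}\label{tB}
The class $\Psi_D$ admits a Chern character which is natural in $\Bc$ and gives
the rank of finite spectral projections if and only if
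$\Tr\,e^{-TD^2}<\infty$ for some $T>0$.
\end{theorem}

A precise statement is theorem \ref{tthr}. Nor can one replace $e^{-t\Dc^2}$ by
$e^{-tD^2}$ in theorem \ref{tA} (proposition \ref{pgrowth}).

The proof of theorem \ref{tA} has two steps.
\vskip 2mm
\noindent a) We use the contraction $\iota$ on noncommutative forms introduced in
\cite{CBEG}. Ginzburg and Schedler \cite{GS1,GS2} showed that $d+\iota$ computes
periodic cyclic homology. We check that $\Phi$ carries $d+\iota$ to $b+B$ and
respects the entire growth conditions.
\vskip 2mm
\noindent b) We prove that $\psi$ carries $b+B$ to $\pm(d+\iota)$, with no passage
to a quotient. Write $\psi=\tau\mu\nat$. The Bianchi identity of
\cite[Prop.~6.4]{P} contains a commutator $\tau[\mu,\rho+D]\nat$, and the new
observation is that this term equals $\mp\iota\psi$. The ``Tsygan map'' of
\cite{GS2} is a formal antecedent, with an indeterminate in place of the
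laplacian.
\vskip 2mm

Section \ref{sprel} fixes the notations. Step a) occupies section \ref{sequi}.
Section \ref{sheat} treats the heat kernel, and section \ref{sch} contains step b)
and the proof of theorem \ref{tA}. The examples and theorem \ref{tB} are in
section \ref{sex}.

Two points should be made clear. First, unbounded operators are handled formally
in \cite{P}: for instance, $dD$ is treated there as a bounded endomorphism.
Definition \ref{dheat} spells out the properties of the heat kernel on which such
computations rest. We understand the existence of $e^{-t\Dc^2}$ in this sense, for
weak and strong summability alike. Remark \ref{rformal} gives step b) in the
original conventions. Second, we prove nothing about Kasparov products, which are
not defined in this generality.

Algebras are complex, and the Koszul sign rule is in force throughout.

\section{Entire chains and algebra cochains}\label{sprel}

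We refer to \cite{M,P} for bornological spaces. All spaces are complete, and
$\Hom$ denotes bounded maps with the equibounded bornology.

A family $y_t\in\Hom(V,W)$ is \emph{strongly continuous} if, locally in $t$, for
each small $S\subset V$ there is a small completant disk $S'\subset W$ such that
all the maps $t\mapsto y_tv$, $v\in S$, take values in $S'$ and are continuous for
its norm. Such families can be integrated over compact intervals. They are stable
under composition and under completed tensor products. A map into a bornological
space is \emph{smooth} if, for every $k$, it is locally a $C^k$ map into the Banach
space spanned by some small disk.

\subsection{Entire chains}

Let $\Act$ be the unitalization of $\Ac$. Put $\Om^0\Ac=\Ac$ and
$\Om^n\Ac=\Act\hot\Ac^{\hot n}$ for $n\ge1$. Besides $d$ we have the operators
$$
b(\om\,da)=(-)^{|\om|}[\om,a]\ ,\quad \kappa(\om\,da)=(-)^{|\om|}da\,\om\ ,\quad
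B=\sum_{j=0}^n\kappa^jd\ \mbox{ on }\Om^n\Ac\ ,
$$
and $\kappa$ commutes with $d$ and $b$ \cite{CQ}. Let $\Ome\Ac$ and $\Omd\Ac$ be
the completions of $\Om\Ac$ for the bornologies generated respectively by
$$
\bigcup_n\,[n/2]!\;\widetilde S(dS)^n\quad\mbox{and}\quad
\bigcup_n\frac{1}{[n/2]!}\;\widetilde S(dS)^n\ ,\qquad
S\subset\Ac\mbox{ small},\quad\widetilde S=S\cup\{1\}\ .
$$
There is a natural bounded homotopy equivalence $q:X(\Tc\Ac)\to(\Ome\Ac,b+B)$, so
that $HE_*(\Ac,\Bc)$ is the homology of $\Hom(\Ome\Ac,\Ome\Bc)$.

Let $m:\Tc\Ac\to\Ac$ be the multiplication map, which has a bounded linear section.
Let $\pi:\Ome\Tc\Ac\to X(\Tc\Ac)$ be the projection onto degrees $0$ and $1$, the
latter modulo commutators. By \cite[Cor.~4.4, 4.5]{P}, $\pi$ has a homotopy inverse
$\gamma$, and
\begin{equation}\label{good}
q\pi\simeq\Ome(m)\ ,\qquad \Ome(m)\gamma\simeq q\ .
\end{equation}

\subsection{Families and traces}

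A family in $\Psi_*(\Ac,\Bct)$ consists of a graded module $\Ec=\Hc\hot\Bct$, a
bounded representation $\rho$ of $\Ac$ by even endomorphisms, and an odd unbounded
endomorphism $D$. The map $a\mapsto[D,\rho(a)]$ is bounded, and $e^{-tD^2}$ is a
bounded endomorphism for $t\ge0$ \cite[Def.~5.1]{P}. For a graded space $V$ put
$$
\Lc(V)=\Hom(\Hc,\Hc\hot V)\ ,\qquad \ell^1(V)=\Hc\hot\Hom(\Hc,V)\ .
$$
There are natural maps $j_V:\ell^1(V)\to\Lc(V)$ and $\Tr:\ell^1(V)\to V$, the
second being $h\otimes v\mapsto(-)^{|h||v|}v(h)$. If $V$ is a unital algebra,
$\Lc(V)$ is the endomorphism algebra of $\Hc\hot V$, and $\ell^1(V)$ is its
bimodule of trace-class endomorphisms.

For even families set $\tau=\Tr$. For odd families, $\Hc$ is the tensor product of
an ungraded space with the Clifford algebra $C_1=\cc\oplus\cc\varepsilon$. One then
keeps only the operators commuting with the right action of $C_1$, and sets
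$\tau(y+\varepsilon z)=\sqrt{2i}\,\Tr\,z$. In both cases $\tau$ is a trace modulo
the commutators of $V$, and $\tau d=(-)^{|\tau|}d\tau$ when $V$ has a differential.

From now on $\Om=\cc\oplus\Omd\Bc$ and $\Om^0=\Bct$. As in \cite[Def.~6.3]{P}, the
map $j_\Om$ is assumed injective for every family under consideration. This is
automatic if $\Hc$ is a separable Hilbert space or the space of rapidly decreasing
sequences, as one sees by expanding in a basis.

The map $j_{\Om\hot\Om}$ is then injective too. Indeed, injectivity passes to direct
summands and finite sums, and $\Om^k\hot\Om^l\cong\Om^{k+l}\oplus\Om^{k+l+1}$.
Moreover, an element of $\ell^1(\Om\hot\Om)$ is the sum of its homogeneous
components, because the projections onto total degree $n$ remain equibounded after
multiplication by $2^n$.

\subsection{Cochains}

Let $\Bbe$ be the completion of the bar coalgebra $\bigoplus_{n\ge0}\Act^{\hot n}$
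for the bornology generated by the sets $\bigcup_n[n/2]!\,S^{\otimes n}$. Put
$$
\Rc=\Hom(\Bbe,\Lc(\Om))\ ,\qquad\Mc=\Hom(\Bbe\hot\Act\hot\Bbe,\Lc(\Om))\ .
$$
We recall the following from \cite[\S6 and Appendix]{P}. The space $\Rc$ is a graded
algebra for the product
$$
(yz)(a_1,\ldots,a_n)=\sum_{i=0}^n(-)^{|z|i}\,y(a_1,\ldots,a_i)\,z(a_{i+1},\ldots,a_n)\ ,
$$
and $\Mc$ is an $\Rc$-bimodule. Both carry anticommuting differentials $d$ and
$\delta$, the second being dual to the bar differential. Forgetting the
distinguished argument gives an even derivation $\partial:\Rc\to\Mc$, which commutes
with $d$ and $\delta$. The representation $\rho$, extended by $\rho(1)=1$, is an odd
element of $\Rc$ with $\delta\rho+\rho^2=0$. The bounded map
$$
\nat(\tilde a_0da_1\ldots da_n)=\sum_{i=0}^n(-)^{n(i+1)}
(a_{i+1},\ldots,a_n|\tilde a_0|a_1,\ldots,a_i)
$$
on $\Ome\Ac$ is a cotrace: on its image, the left and right coactions of $\Bbe$
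differ by the graded flip. Call $y\in\Rc$ \emph{normalized} if it vanishes when one
of its arguments is $1$. For odd $w\in\Mc$ and even normalized $y,z\in\Rc$ one has
\cite[Lemmas A.1, A.2]{P}
\begin{equation}\label{bB}
w\nat\,b=(\delta w)\nat\ ,\qquad (y\,\partial\rho\,z)\nat\,B=\partial(yz)\nat\ .
\end{equation}

By a \emph{cochain} we mean an element of $\Rc$ or $\Mc$, or of their analogues with
values in $\Lc(\Om\hot\Om)$. It is \emph{trace-class} if it comes from a bounded map
into $\ell^1$. We shall use the following fact:
\vskip 2mm
\noindent $(*)$ If $y_s,z_s$ are strongly continuous and $w_s$ is a smooth family of
trace-class cochains, then $\tau(y_sw_sz_s)$ is strongly continuous.
\vskip 2mm
\noindent Indeed, $\Tr(y(h\otimes v)z)$ is obtained from $h$ by applying successively
$y$, $z$ and $v$, each tensored with an identity map, and multiplying the resulting
coefficients.

\section{The equivariant de Rham complex}\label{sequi}

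In the graded algebra $\Om\hot\Om$ write $\om^{(1)}=\om\otimes1$,
$\om^{(2)}=1\otimes\om$ and $\Delta\om=\om^{(1)}-\om^{(2)}$. Let $\Om$ act on the
left through $\om^{(1)}$ and on the right through $\om^{(2)}$, so that $\Delta$ is a
derivation. Following \cite{CBEG,GS1}, let $\bi:\Om\to\Om\hot\Om$ be the odd
derivation with
$$
\bi(a)=0\ ,\qquad\bi(da)=\Delta a\qquad(a\in\Bc)\ .
$$
It is bounded, since $[k/2]!\,[l/2]!\le[n/2]!$ for $k+l=n-1$. Comparing derivations
on $a$ and $da$ gives
\begin{equation}\label{cartan}
d\,\bi+\bi\,d=\Delta\ .
\end{equation}
Put $\mop(\om\otimes\om')=(-)^{|\om||\om'|}\om'\om$ and $\iota=\mop\bi$. As $\mop$ is
a trace on the bimodule $\Om\hot\Om$, the map $\iota$ vanishes on graded
commutators. Expanding the derivation $\bi$ yields the formula of \cite{GS1,GS2}:
\begin{equation}\label{iota}
\iota=(1+\kappa+\ldots+\kappa^{n-1})\,b\quad\mbox{on }\Om^n\ .
\end{equation}
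Thus $\iota$ takes values in commutators, and $\iota^2=0$. By (\ref{cartan}),
$d\iota+\iota d=\mop\Delta=0$. Hence $(\Om,d+\iota)$ is a complex.

\begin{proposition}\label{pPhi}
Formula (\ref{Phi}), together with $\Phi(1)=0$, defines a natural bounded chain map
$\Phi:(\Om,d+\iota)\to(\Ome\Bc,b+B)$. It is the identity on $\Bc$ and on $\Om^1\Bc$.
\end{proposition}
\pf Write $\kappa_k=1+\ldots+\kappa^{k-1}$. On $\Om^n\Bc$ we have $B=\kappa_{n+1}d$
and $\iota=\kappa_nb$. Since $\kappa$ commutes with $d$ and $b$,
$$
\Phi d=\kappa_1\ldots\kappa_{n+1}d=B\Phi\ ,\qquad
\Phi\iota=\kappa_1\ldots\kappa_{n-1}\kappa_nb=b\Phi\ .
$$
On $\Om^n\Bc$, $n\ge1$, the operator $\Phi/n!$ is a convex combination of powers
$\kappa^{ln+r}$ with $0\le l,r<n$. The identity $\kappa^n=1+b\kappa^nd$ gives
$$
\kappa^{ln+r}=\kappa^r+\sum_{i=1}^l b\,\kappa^{in+r}d\ .
$$
On exact monomials $\kappa$ is a signed cyclic permutation. So each of these powers
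maps an element of $\widetilde S(dS)^n$ to a signed sum of at most $(n+2)^2$
monomials with entries in $\widetilde S\cup S^2$. Since $n!\le4^n([n/2]!)^2$, the map
$\Phi$ is bounded from $\Omd\Bc$ to $\Ome\Bc$.\epf

By naturality in $V$, the maps $\bi$, $\Delta$ and $y\mapsto y^{(1)},y^{(2)}$ act on
operators and on cochains, and preserve the trace class. The first remains an odd
derivation, satisfies (\ref{cartan}), and anticommutes with $\delta$.

\begin{lemma}\label{ltrace}
One has $\iota\tau=(-)^{|\tau|}\mop\tau\,\bi$. If one of $y\in\Rc$ and $w\in\Mc$ is
trace-class, then
$$
\iota\,\tau[y,w]\nat=0\ ,\qquad
\mop\tau\big(y^{(1)}w^{(2)}\big)\nat=(-)^{|y||w|}\,\tau(wy)\nat\ .
$$
\end{lemma}
\pf The first assertion is the naturality of the trace in $V$. As $\nat$ is a cotrace,
the other two reduce to the same identities, without $\nat$, for operators $y,w$.
Then $\iota\tau[y,w]=0$ because $\iota$ kills commutators.

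For the last identity it suffices to take the trace-class factor of the form
$h\otimes v$. Let the other factor send $h$ to $\sum h_k\otimes\om_k$. If
$y=h\otimes v$, then
$$
\Tr(y^{(1)}w^{(2)})=\sum\pm\, v(h_k)\otimes\om_k\ ,\qquad
\Tr(wy)=\sum\pm\,\om_k\,v(h_k)\ .
$$
If $w=h\otimes v$, these traces are $\sum\pm\,\om_k\otimes v(h_k)$ and
$\sum\pm\,v(h_k)\om_k$. All signs are the Koszul signs of the permutations involved,
and the identity follows. In the odd case one tensors with the supertrace of
$C_1$.\epf

\section{Superconnections and heat kernels}\label{sheat}

\subsection{The Dirac operator on cochains}

As in \cite{P}, the operator $E_s=e^{-sD^2}$ has to act as a regulator. We take this
to mean that $(E_s)_{s\ge0}$ is a strongly continuous semigroup and that $F_s=DE_s$
is bounded for $s>0$, with $F_{s+t}=E_sF_t=F_sE_t$. For cochains $y,z$ we write
\begin{eqnarray*}
Dy=z&\mbox{if}&F_sy=E_sz\ ,\\
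yD=z&\mbox{if}&yF_s=zE_s\ ,\\
{}[D,y]=z&\mbox{if}&F_syE_{s'}-(-)^{|y|}E_syF_{s'}=E_szE_{s'}
\end{eqnarray*}
for all $s,s'>0$. We then say that $Dy$, $yD$ or $[D,y]$ \emph{exists}. Letting
$s,s'\to0$ shows that $z$ is unique, and that if two of the three exist then so does
the third. In the same way one gets the rules
\begin{equation}\label{rules}
(yD)z=y(Dz)\ ,\quad D(yz)=(Dy)z\ ,\quad D(yz)=[D,y]z+(-)^{|y|}y(Dz)
\end{equation}
and their mirror images. In the last two rules the left side exists whenever the
right side does. For example, the first rule follows from
$(yD)E_sz=yF_sz=yE_s(Dz)$.

The defining relations involve only bounded operators, so they pass to strong
limits, integrals and derivatives. The derivations $\delta$, $\partial$ and $\bi$ kill
$E_s$ and $F_s$, so they commute with multiplication by $D$, in the graded sense.

Put $A=\rho+D$ and $\nabla=\delta-d$. Whenever $Dy$, respectively $[D,y]$, exists,
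define
$$
\Dc y=\nabla y+Ay\ ,\qquad[\Dc,y]=\nabla y+[A,y]\ .
$$
If $\Dc y$, respectively $\Dc^2y$, exists, then for every cochain $z$
\begin{equation}\label{leib}
\Dc(yz)=(\Dc y)z+(-)^{|y|}y\nabla z\ ,\qquad\Dc^2(yz)=(\Dc^2y)z\ .
\end{equation}
For $y\in\Rc$ such that $Dy$ exists, the Leibniz rule and (\ref{cartan}) give
\begin{equation}\label{comm}
\partial\,\Dc y=\Dc\,\partial y+\partial\rho\;y\ ,\qquad
\bi\,\Dc y=-\Dc\,\bi y-\Delta y\ .
\end{equation}

\subsection{The heat kernel}

\begin{definition}\label{dheat}
A \emph{heat kernel} $e^{-t\Dc^2}$ is a family $(U_t)_{t\ge0}$ of even normalized
elements of $\Rc$ with the following properties:\\
i) It is a strongly continuous semigroup with $U_0=1$.\\
ii) For $t>0$, both $DU_t$ and $U_tD$ exist, and $[\Dc,U_t]=0$.\\
iii) For $t>0$, $U_t$ is smooth in $t$ and $U_t'=-\Dc^2U_t$.\\
The family $(\Ec,\rho,D)$ is \emph{summable} if it has a heat kernel and $U_T$ is
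trace-class for some $T$. It is \emph{weakly $\theta$-summable} if $U_t$ is
trace-class for all $t>0$.
\end{definition}

Condition ii) says that $\Dc U_t=U_tA$. Since $U_tA=U_{t/2}(U_{t/2}A)$, the cochain
$\Dc^2U_t$ in iii) exists. It is enough to have the equation of iii) in integrated
form: smoothness then follows by induction from
$\Dc^2U_t=(\Dc^2U_a)U_{t-a}$. The Duhamel series of \cite{P} is the perturbative
solution of this equation.

By (\ref{rules}) and (\ref{leib}), for $t>0$,
\begin{equation}\label{move}
\Dc^2(U_ty)=-U_t'\,y\ ,\qquad\mbox{and}\qquad
\Dc(U_ty)=U_t\,\Dc y\ \mbox{ if $Dy$ exists.}
\end{equation}
In particular the heat kernel is unique, since $U_{t-s}\widetilde U_s$ has zero
derivative in $s$ for any two heat kernels.

\begin{lemma}\label{lduh}
For $0<s<t$,
\begin{eqnarray}
\frac{d}{ds}\big(U_{t-s}\,\partial U_s\big)&=&-[\Dc,U_{t-s}\,\partial\rho\,U_s]\ ,
\label{duh1}\\
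\frac{d}{ds}\big(U_{t-s}^{(1)}\,\bi U_s\big)&=&
(U_{t-s}A)^{(1)}U_s^{(2)}-U_{t-s}^{(1)}(AU_s)^{(2)}\ .\label{duh2}
\end{eqnarray}
\end{lemma}
\pf Put $X=U_{t-s}$ and $Y=U_s$. For $\xi=\partial$ or $\bi$, the left side equals
$\Dc^2(X\,\xi Y)-X\,\xi(\Dc^2Y)$. Apply (\ref{comm}) twice, moving $\Dc$ across $X$
by (\ref{move}) each time. For $\partial$ this gives
$$
X\,\partial(\Dc^2Y)=\Dc^2(X\,\partial Y)+\Dc(X\,\partial\rho\,Y)+X\,\partial\rho\,YA\ ,
$$
and the last two terms add up to $[\Dc,X\,\partial\rho\,Y]$. For $\bi$ it gives
$$
X\,\bi(\Dc^2Y)=\Dc^2(X\,\bi Y)+\Dc(X\,\Delta Y)-X\,\Delta(\Dc Y)\ .
$$
By (\ref{leib}), the last two terms add up to
$$
(XA)^{(1)}\Delta Y-X^{(1)}\Delta(AY)=-(XA)^{(1)}Y^{(2)}+X^{(1)}(AY)^{(2)}\ .
$$
This proves both formulas.\epf

\section{The bivariant Chern character}\label{sch}

\subsection{The cocycle}

\begin{proposition}\label{pcocycle}
Suppose that $U_{t_0}$ is trace-class for some $t_0<1/2$. Then
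$$
\psi=\int_0^1\tau(U_{1-s}\,\partial\rho\,U_s)\nat\,ds
$$
is a bounded map $\Ome\Ac\to\Om$ of parity $|\tau|$, and
$$
\psi\,(b+B)=(-)^{|\tau|}(d+\iota)\,\psi\ .
$$
\end{proposition}
\pf For $t>t_0$ write $U_t=U_aU_{t_0}U_a$ with $a>0$. This shows that $U_t$, $AU_t$
and $U_tA$ are smooth families of trace-class cochains for $t>t_0$. For $s\in[0,1]$
put
$$
w_s=U_{1-s}\,\partial\rho\,U_s\ ,\qquad\nu_s=\tau w_s\nat\ ,
$$
$$
f(s)=\tau(U_{1-s}\,\partial U_s)\nat\ ,\qquad
g(s)=\mop\tau\big(U_{1-s}^{(1)}\;\bi U_s\;(\partial\rho)^{(2)}\big)\nat\ .
$$
One of the times $s$ and $1-s$ always exceeds $t_0$. Hence $\nu,f,g$ are smooth on
$(0,1)$, and strongly continuous on $[0,1]$ by $(*)$. In particular $\psi$ is
bounded. Also $f(0)=g(0)=0$.

Let $0<s<1$. Since $j$ is injective, lemma \ref{lduh} holds as an identity of
trace-class cochains. By (\ref{bB}) and (\ref{duh1}),
$$
\nu_sB=f(1)\ ,\qquad
\nu_sb-(-)^{|\tau|}d\nu_s=\tau(\nabla w_s)\nat=-f'(s)-\tau[A,w_s]\nat\ .
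$$
By lemma \ref{ltrace}, and since $\bi\,\partial\rho=0$,
$$
(-)^{|\tau|}\iota\nu_s=(-)^{|\tau|}\iota\,\tau(U_1\,\partial\rho)\nat=g(1)\ .
$$
Finally, (\ref{duh2}) and the last identity of lemma \ref{ltrace} give
$$
g'(s)=-\tau(U_s\,\partial\rho\,U_{1-s}A)\nat-\tau(AU_s\,\partial\rho\,U_{1-s})\nat
=-\tau[A,w_{1-s}]\nat\ .
$$
Collecting these relations, we obtain
\begin{equation}\label{key}
\nu_s(b+B)-(-)^{|\tau|}(d+\iota)\nu_s=f(1)-f'(s)+g'(1-s)-g(1)\ .
\end{equation}
The right side has integral zero over $(0,1)$.\epf

This proof does not use the boundedness of $[D,\rho]$. It therefore applies to the
lifted families of \cite{P}, for which that property may fail.

\begin{remark}\label{rformal}\textup{
In the conventions of \cite{P} the argument reads as follows. One has
$\Dc^2=D^2+[D,\rho]-dA$, and $\bi$ kills the first two terms. Applying $\bi$ to the
Duhamel series gives
$$
\bi\,e^{-\Dc^2}=\int_0^1(e^{-(1-s)\Dc^2})^{(1)}\,(A^{(1)}-A^{(2)})\,(e^{-s\Dc^2})^{(2)}\,ds\ .
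$$
With $\mu=\int_0^1w_s\,ds$, lemma \ref{ltrace} turns this into
$(-)^{|\tau|}\iota\psi=-\tau[\mu,A]\nat$. It remains to apply $\tau$ to the identity
$\mu\nat(b+B)+[\mu,A]\nat=d\mu\nat$ of \cite[Prop.~6.4]{P}.}
\end{remark}

\subsection{Homotopy invariance}

Let $(\Ec,\rho_x,D_x)$ depend on a parameter $x$ in a compact interval
$I=[x_0,x_1]$, with $\rho_x$ smooth. Replace cochains by smooth differential forms on
$I$ with values in cochains, and $d$ by $d+d_I$. Definition \ref{dheat} still makes
sense, continuity and smoothness being required jointly in $(t,x)$. A
\emph{differentiable homotopy} is a family which is summable in this sense. The
$\theta$-summable families over $\Bct[0,1]$ used in \cite{P} yield such homotopies,
on passing to de Rham forms along $[0,1]$.

\begin{proposition}\label{phom}
If the heat kernel of a differentiable homotopy is trace-class for some $t_0<1/2$,
then the cocycles $\psi_{x_0}$ and $\psi_{x_1}$ are cohomologous.
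\end{proposition}
\pf The proofs of lemma \ref{lduh} and of (\ref{key}) apply unchanged, with $d+d_I$
in place of $d$. Integrate the $dx$-component of (\ref{key}) over $I$, and then over
$s$. The right side gives zero, and the bounded map $h=\int_0^1ds\int_I\nu_s$
satisfies
$$
h(b+B)+(-)^{|\tau|}(d+\iota)h=(-)^{|\tau|}(\psi_{x_1}-\psi_{x_0})\ .
$$
\epf

In this argument, the behaviour of the heat kernel at $t=0$ serves only to make
$\nu,f,g$ strongly continuous up to $s=0,1$, with the stated boundary values. This
allows us to rescale $D$. Let $N$ be the derivation of $\Rc$ which multiplies a
homogeneous cochain by the sum of its number of arguments and its form degree. The
operators $x^{-N}$, $x>0$, form a smooth family of bounded automorphisms, and they
preserve the trace class.

\begin{proposition}\label{pscale}
Let $(\Ec,\rho,D)$ be summable, with $U_T$ trace-class. For $x>0$, the family
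$(\Ec,\rho,xD)$ has the heat kernel $x^{-N}U_{x^2t}$. For $x^2>4T$, the class of
$\psi(\Ec,\rho,xD)$ does not depend on $x$.
\end{proposition}
\pf The superconnection $\Dc_x$ of $xD$ satisfies $\Dc_x\,x^{-N}=x\cdot x^{-N}\Dc$,
which gives the first assertion. From now on $U_t$, $A$ and $\Dc$ refer to $xD$, and a
dot denotes $d/dx$. Thus
$$
\dot U_t=x^{-1}(2t\,U_t'-NU_t)\ .
$$
Put
$$
Z_t=\int_0^tU_{t-s}DU_s\,ds\ .
$$
The integrand is strongly continuous on $[0,t]$, since $D$ can be absorbed by the
factor with the larger time. Clearly
\begin{equation}\label{cocZ}
Z_{s+t}=Z_sU_t+U_sZ_t\ ,
\end{equation}
so $U_t+dx\,Z_t$ is a semigroup of normalized cochains. We show that it can serve as
heat kernel in the proof of proposition \ref{phom}, over any interval on which
$x^2>4T$. By (\ref{cocZ}), it is trace-class for some $t_0<1/2$.

The $dx$-components of conditions ii) and iii) of definition \ref{dheat} are
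\begin{equation}\label{eqZ}
[\Dc,Z_t]=-\dot U_t\ ,\qquad Z_t'=DU_t-\Dc^2Z_t\ .
\end{equation}
The proof of (\ref{duh1}), with $d/dx$ and $D$ in place of $\partial$ and
$\partial\rho$, gives
$$
\frac{d}{ds}(U_{t-s}\dot U_s)=-[\Dc,U_{t-s}DU_s]\ .
$$
Now $U_{t-s}\dot U_s=x^{-1}(2s\,U_t'-U_{t-s}NU_s)$ tends strongly to $0$ as $s\to0$,
and to $\dot U_t$ as $s\to t$. Hence $[D,Z_t]$ exists and the first equation of
(\ref{eqZ}) holds.

By (\ref{cocZ}) and (\ref{rules}), the cochains $DZ_t$, $Z_tD$ and $D(Z_tA)$ exist. So
does $\Dc^2Z_t$, because $\Dc Z_t=-\dot U_t-Z_tA$. Moreover, for $0<a<t$,
\begin{equation}\label{D2Z}
\Dc^2Z_t=(\Dc^2Z_a)U_{t-a}+(\Dc^2U_a)Z_{t-a}\ .
\end{equation}
For $r>0$, differentiate $U_rZ_t=\int_0^t(U_{r+t-s}D)U_s\,ds$ and use (\ref{move}):
$$
\frac{d}{dt}\,U_rZ_t=U_rDU_t+U_r'Z_t=U_r\,(DU_t-\Dc^2Z_t)\ .
$$
Integrating in $t$ and letting $r\to0$ gives the second equation of (\ref{eqZ}) in
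integrated form. Smoothness in $t>0$ follows from (\ref{D2Z}) by induction, and
smoothness in $x$ follows by scaling.

It remains to examine $\nu,f,g$ at $s=0,1$. The cochain
$[D,U_u]=-x^{-1}(\nabla U_u+[\rho,U_u])$ is strongly continuous for $u\ge0$, and
$$
Z_s=s\,DU_s-\int_0^s[D,U_{s-u}]\,U_u\,du=s\,U_sD+\int_0^sU_{s-u}\,[D,U_u]\,du\ .
$$
The terms containing $Z_s$ with $s$ small involve
$$
U_{1-s}\,\partial\rho\,Z_s\ ,\qquad U_{1-s}\,\partial Z_s\ ,\qquad
U_{1-s}^{(1)}\,\bi Z_s
$$
or their mirror images. In each of them the extra factor $D$ can be moved onto
$U_{1-s}$, because it commutes with $\partial$ and $\bi$ and because
$[D,\partial\rho]$ exists. By $(*)$, the corresponding contribution is $s$ times a
strongly continuous family. So $\nu,f,g$ extend to $s=0,1$ with the required values,
and the proof of proposition \ref{phom} applies.\epf

\subsection{Proof of theorem \ref{tA}}

For a summable family with $U_T$ trace-class, choose $x$ with $x^2>4T$ and define
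$$
\ch(\Ec,\rho,D)=[\Phi\,\psi(\Ec,\rho,xD)]\ \in HE_*(\Ac,\Bc)\ .
$$
This is a class of the right parity by propositions \ref{pPhi} and \ref{pcocycle}. By
proposition \ref{pscale} it is independent of $x$, hence invariant under rescaling.
For a weakly $\theta$-summable family one may take $x=1$.

Additivity holds at the level of cochains. So does functoriality: bounded
homomorphisms $\Ac'\to\Ac$ and $\Bc\to\Bc'$ induce maps of cochains which commute
with all the operations used, and so carry heat kernels to heat kernels. For
homotopy invariance, multiply the whole path $D_x$ by a large constant. This acts on
the heat kernel as in proposition \ref{pscale}, with $N$ also counting $dx$. Then
apply proposition \ref{phom}.

Now let $(\Ec,\rho,D)$ be strongly $\theta$-summable. Its lift
$\Ec^\sharp=\Hc\hot\Tct\Bc$ is a weakly $\theta$-summable $\Tc\Ac$-$\Tct\Bc$-bimodule.
Perrot's character is the class of $\chi\gamma$, where $\chi$ consists of the
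components of $\psi(\Ec^\sharp)$ in degrees $0$ and $1$. Since $\Phi$ is the identity
in these degrees,
$$
\chi=\pi\,\Phi\psi(\Ec^\sharp)\ .
$$
Base change along $m:\Tc\Bc\to\Bc$ turns $\Ec^\sharp$ into $(\Ec,\rho\circ m,D)$. The
injectivity of $j$ is inherited, because $\Omd\Bc$ is a direct summand of
$\Omd\Tc\Bc$. So this family is weakly $\theta$-summable.

Each term of its Duhamel series depends on the arguments in $\Tc\Ac$ only through
$m$. As $m$ has a bounded linear section, the heat kernel is the pull-back $m^*U_t$
of a cochain over $\Ac$. The map $m^*$ is split injective and commutes with all our
operations. Hence $U_t$ is a heat kernel for $(\Ec,\rho,D)$, trace-class for all
$t>0$, and functoriality gives
$$
\Ome(m)\,\Phi\psi(\Ec^\sharp)=\Phi\psi(\Ec)\,\Ome(m)\ .
$$
By (\ref{good}) we conclude that
$$
q\chi\gamma=q\pi\,\Phi\psi(\Ec^\sharp)\gamma
\simeq\Ome(m)\,\Phi\psi(\Ec^\sharp)\gamma
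=\Phi\psi(\Ec)\,\Ome(m)\gamma\simeq\Phi\psi(\Ec)\,q\ .
$$
The two characters therefore agree.\epf

\begin{remark}\textup{
Modulo commutators $\kappa=1$, so that $\Phi=n!$ on $n$-forms. The image of $\ch$ in
the de Rham--Karoubi complex of $\Bc$ is thus the class of $\psi$ modulo commutators,
which is the superconnection cocycle of \cite[Rem.~6.10]{P}. Theorem \ref{tA} lifts
that cocycle to entire cyclic cohomology.}
\end{remark}

\section{Examples}\label{sex}

\subsection{A family with no summable lift}

Let $\Sc$ be the Fr\'echet space of rapidly decreasing sequences, and let $k$ be the
operator of multiplication by the index $k\ge1$. Take $\Hc=\Sc\oplus\Sc$, $\Ac=\cc$
acting by scalars, and $\Bc=\cc y$ with $y^2=0$. Set
$$
D=\begin{pmatrix}0&k\\ k+k^2y&0\end{pmatrix}\ .
$$

\begin{proposition}\label{pstrict}
This family is weakly but not strongly $\theta$-summable.
\end{proposition}
\pf Here $D$ is bounded on $\Ec$, and $\Dc^2=k^2+W$ with $W=k^3y-dD$. The matrix $dD$
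is strictly triangular and $y\,dy+dy\,y=0$, so $W^2=0$. Therefore
$U_t=e^{-tk^2}(1-tW)$ is the heat kernel. It is trace-class for $t>0$.

The algebra $\Tct\Bc$ consists of the power series $\sum c_nY^n$ with
$|c_n|\le C^{n+1}$ for some $C$, and $C$ is uniform on small sets. The lifted Dirac
operator is the same matrix with $Y$ in place of $y$. Its heat operator must multiply
the $k$-th basis vector by $e^{-tk^2-tk^3Y}$. Suppose that it is bounded for some
$t>0$, and apply it to the sequence $(e^{-k})_k$. We find $C$ such that
$$
e^{-k-tk^2}\,(tk^3)^n/n!\le C^{n+1}\qquad\mbox{for all }k,n\ .
$$
Multiplying by $(2C)^{-n}$ and summing over $n$ gives $e^{-k-tk^2+tk^3/2C}\le2C$. This
fails for large $k$.\epf

\subsection{Constant Dirac operators}\label{sconst}

Let $D$ be an odd selfadjoint operator with compact resolvent on a graded separable
Hilbert space $\Hc=\Hc_+\oplus\Hc_-$. Let $\mathrm{Lip}_D$ be the Banach algebra of
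even bounded operators $z$ which preserve the domain of $D$ and have bounded
commutator with $D$. Its norm is $\|z\|_D=\|z\|+\|[D,z]\|$.

Call $G\subset\Bc$ \emph{gaussian} if $\bigcup_{n\ge1}R^nG^n/\sqrt{n!}$ is small for
every $R>0$. Let $\Psi_D(\Ac,\Bc)$ consist of the families
$(\Hc\hot\Bct,\rho,D\otimes1)$ given by homomorphisms
$\rho:\Ac\to\mathrm{Lip}_D\hot\Bc$ with the following property. For each small
$S\subset\Ac$ there is a gaussian set $G$ such that every $\rho(a)$, $a\in S$, can be
written as
$$
\sum_i c_i\,z_i\otimes g_i\ ,\qquad\sum_i|c_i|\le1\ ,\quad\|z_i\|_D\le1\ ,\quad
g_i\in G\ .
$$
This class is functorial in $\Ac$ and $\Bc$. If $\Bc$ is a Banach algebra, every
bounded set is gaussian and every bounded $\rho$ is allowed.

\begin{proposition}\label{pgauss}
Every family in $\Psi_D(\Ac,\Bc)$ has a heat kernel. If $\Tr\,e^{-tD^2}<\infty$, then
$U_t$ is trace-class.
\end{proposition}
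\pf Put $\Theta(a)=[D,\rho(a)]-d\rho(a)$ and
$$
U_t(a_1,\ldots,a_n)=(-)^n\int_{s_0+\ldots+s_n=t}
E_{s_0}\Theta(a_1)E_{s_1}\ldots\Theta(a_n)E_{s_n}\ ,
$$
the integral being over $s_i\ge0$. This cochain is normalized. For $a_i\in S$ it is a
combination, with coefficients of $\ell^1$-norm at most $2^n$, of tensors
$J\otimes\beta_1\ldots\beta_n$. Here $\beta_i\in G\cup dG$, and $J$ is the same
integral with the $\Theta(a_i)$ replaced by operators of norm at most $1$. From
$\|F_s\|\le s^{-1/2}$, and from H\"older's inequality as in \cite{JLO,GeS}, we get
$$
\|J\|\le\frac{t^n}{n!}\ ,\qquad
\|DJ\|,\ \|JD\|\le\frac{\sqrt\pi\;t^{n-1/2}}{\Gamma(n+1/2)}\ ,\qquad
\|J\|_1\le\frac{t^n}{n!}\,\Tr\,E_t\ .
$$

We claim that for each $R$ the forms $R^n\beta_1\ldots\beta_n/\sqrt{n!}$ make up a small
subset of $\Om$. Let $G'=\{1\}\cup\bigcup_kR^kG^k/\sqrt{k!}$. Suppose that a word
contains $l$ differentials, separated by blocks of lengths $n_0,\ldots,n_l$. As
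$n!\ge l!\,n_0!\ldots n_l!$, the form lies in the disked hull of
$G'(dG'\,G')^l/\sqrt{l!}$. Apply $dg\,g'=d(gg')-g\,dg'$ from right to left. This
writes each element of $G'(dG'\,G')^l$ as a sum of $2^l$ monomials with entries in
the small set $G'^3$, which proves the claim.

It follows that $U_t$, $DU_t$ and $U_tD$ belong to $\Rc$, and that $U_t$ is trace-class
when $E_t$ is. Strong continuity of $U_t$ follows by dominated convergence.

The semigroup law, condition ii) and the integrated heat equation
$$
U_t-U_s=-\int_s^t\big(\nabla(U_rA)+(AU_{r/2})(U_{r/2}A)\big)\,dr\qquad(0<s<t)
$$
can be checked on a fixed list of arguments. If $D$ is bounded, they hold because $U_t$
is then the exponential series of $-t\Dc^2$. In general, replace $D$ by
$D_M=M\sin(D/M)$. The formula
$$
[D_M,z]=\frac12\sum_\pm\int_0^1e^{\pm iuD/M}\,[D,z]\,e^{\pm i(1-u)D/M}\,du
$$
shows that $\|[D_M,z]\|\le\|[D,z]\|$ and that $[D_M,z]\to[D,z]$ strongly. Also
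$e^{-sD_M^2}\to E_s$ and $D_Me^{-sD_M^2}\to F_s$ strongly, with norms at most $1$ and
$s^{-1/2}$. So the three identities pass to the limit $M\to\infty$ by dominated
convergence.\epf

\subsection{The summability threshold}

We identify $HE_0(\cc,\Bc)$ with $HE_0(\Bc)$, and $HE_0(\cc)$ with $\cc$ by means of
the component of degree zero. By a \emph{finite spectral projection} we mean the
orthogonal projection onto the span of finitely many eigenvectors of $D^2$ in
$\Hc_+$. Theorem \ref{tB} is contained in the following statement.

\begin{theorem}\label{tthr}
The following conditions on $D$ are equivalent:\\
i) $\Tr\,e^{-TD^2}<\infty$ for some $T>0$.\\
ii) For all $\Ac$ and $\Bc$, every family in $\Psi_D(\Ac,\Bc)$ is summable.\\
iii) There are maps $c:\Psi_D(\cc,\Bc)\to HE_0(\Bc)$, natural in $\Bc$, such that
$c(\rho)=\mathrm{rank}\,P$ whenever $\Bc=\cc$ and $\rho(1)=P$ is a finite spectral
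projection.
\end{theorem}
\pf i)$\Rightarrow$ii) is proposition \ref{pgauss}.

ii)$\Rightarrow$iii). Take $c=\ch$. Given $P$, split off a finite-dimensional spectral
subspace of $D^2$ containing its range. On the complement $\rho=0$, so $\psi=0$ there.
On the finite-dimensional summand, the number defined by $\Phi\psi(xD)$ is independent
of $x>0$. It is continuous at $x=0$, by the estimates in the proof of proposition
\ref{pgauss}. At $x=0$ the component of degree zero is just $a\mapsto\Tr\,\rho(a)$. So
the number is $\mathrm{rank}\,P$.

iii)$\Rightarrow$i). Suppose that i) fails. Let $\Bc_0$ be the algebra of sequences of
subexponential growth,
$$
\Bc_0=\big\{(\beta_k)_{k\ge1}\ \big|\ \sup_k|\beta_k|\,e^{-\eta k}<\infty
\mbox{ for all }\eta>0\big\}\ ,
$$
with the pointwise product and the bounded bornology. It is a commutative nuclear
Fr\'echet algebra. Denote its minimal idempotents by $u_k$.

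Let $\lambda_1\le\lambda_2\le\ldots$ be the eigenvalues of $|D|$ on $\Hc_+$. The nonzero
eigenvalues on $\Hc_-$ are the same. If $\lambda_{2^k}^2/k$ were bounded below by a
positive constant for large $k$, grouping the eigenvalues in dyadic blocks would give
i). So we can choose $k_1<k_2<\ldots$ such that
$$
\Lambda_j:=1+\lambda_{2^{k_j}}\quad\mbox{satisfies}\quad\Lambda_j^2\le k_j/j^5\ .
$$
Let $P_j$ be the projection onto the first $2^{k_j}$ eigenvectors in $\Hc_+$. Then
$\|P_j\|_D\le\Lambda_j$. With $r_j=2j^2\Lambda_j$, define the idempotent
\begin{equation}\label{idem}
\rho(1)=\sum_jP_j\otimes u_{k_j}
=\sum_j\frac{1}{2j^2}\;\frac{P_j}{\Lambda_j}\otimes r_ju_{k_j}\ .
\end{equation}
The set $G=\{r_ju_{k_j}\}$ is gaussian. Indeed, its elements are mutually orthogonal,
and
$$
\frac{R^nr_j^n}{\sqrt{n!}}\le e^{R^2r_j^2/2}\le e^{2R^2k_j/j}\ ,
$$
which is subexponential in $k_j$. Thus $\rho\in\Psi_D(\cc,\Bc_0)$.

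Let $\beta\in\Bc_0$ be the component of degree zero of an entire cycle representing
$c(\rho)$. Naturality with respect to evaluation at $k_j$ gives
$\beta_{k_j}=\mathrm{rank}\,P_j=2^{k_j}$ for all $j$. No such sequence lies in
$\Bc_0$.\epf

The same algebra shows that the hypothesis has to bear on the superconnection, and not
only on $D$.

\begin{proposition}\label{pgrowth}
There is no Chern character on the class of all families in $\Psi_0(\cc,\Bct)$ with
$e^{-tD^2}$ trace-class for every $t>0$ which is natural in $\Bc$ and gives the rank of
finite spectral projections.
\end{proposition}
\pf Choose $D$ with $\lambda_n=\log n$, so that $e^{-tD^2}$ is trace-class for every
$t>0$. Take $k_j=j$ in (\ref{idem}). Then $r_j$ grows polynomially, so $G$ is small in
$\Bc_0$. Hence $\rho(1)$ lies in $\mathrm{Lip}_D\hot\Bc_0$ and defines a family in the
given class. As before, its Chern character would produce the sequence $(2^k)_k$ in
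$\Bc_0$.\epf

\end{document}
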